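\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}

\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\def\EE{\mathbb{E}}
\def\cov{\mathrm{cov}}
\def\var{\mathrm{var}}
\def\rms{\mathrm{rms}}
\def\bias{\mathrm{bias}}
\def\rdbias{\textup{\textsc{rd}-bias}}
\def\HH{\mathcal{H}}

\begin{document}

\title{The Magnitude and Direction of Bias from Adjusting for All Pretreatment Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a study of the effect of $X$ on $Y$ in which some pretreatment variables are measured and others are not. A measured covariate may be a confounder, a collider or both, and it has long been disputed whether one should simply adjust for all of them. Treating the mechanisms that generate $X$ and $Y$ as independent draws from two arbitrary distributions, and leaving the causal structure of the pretreatment variables unrestricted, we find the exact worst-case cost of doing so. On the covariance scale, additional adjustment multiplies the root mean square bias by at most $(1-\omega^4)^{-1/2}$, where $\omega=(\sqrt\kappa-1)/(\sqrt\kappa+1)$ and $\kappa$ measures the mismatch between the second moments of the two distributions. This factor is best possible for every pair of distributions. It equals 1 when the second moments are proportional and 1.033 under a ninefold mismatch, whatever the number and strength of the colliders. We also derive sharp bounds (i) for every convex loss, when the distributions are elliptical, (ii) for infinite mismatch and for post-treatment colliders, and (iii) for the risk difference estimated by linear regression, where the only further cost is the observable variance inflation factor. Standardization admits no such guarantee.\\

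{\it Key words}: Bias amplification; Collider bias; Confounding; Covariate selection; M-bias; Pretreatment criterion.
\end{abstract}

\section{Introduction}

The {\it pretreatment criterion} (VanderWeele and Shpitser, 2011) is the rule that an observational study should adjust for every covariate measured before exposure. Its best known counterexample is the \textsf{M} structure $X\leftarrow A\rightarrow C\leftarrow B\rightarrow Y$, with $A$ and $B$ unmeasured. Here the crude analysis is unbiased, and adjusting for the collider $C$ creates bias.

How much this example should influence practice is an old controversy. Rosenbaum (2002) and Rubin (2009) recommend adjusting for everything, while Shrier (2008) and Pearl (2009) object. One reply to the objection is that the example needs several effects to be exactly zero, and that such zeros are rare (Gelman, 2011). This reply leaves the quantitative question open. Once the zeros are relaxed, every covariate is partly a confounder and partly a collider, and the harm from many colliders might accumulate.

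Methodologists have studied this question mainly one structure at a time. Greenland (2003) compares collider bias with confounding under constant odds ratios, and Liu et al.\ (2012) do so by simulation. Ding and Miratrix (2015) give formulas for five-variable linear and probit models in which $A$ and $B$ are correlated or $C$ is also a confounder. In the latter models they find that adjustment wins on about 70 to 75 percent of certain slices of the parameter space, and they regard general models as intractable. Nguyen, Dafoe and Ogburn (2019) derive the exact collider bias in a family of small binary structures, and leave situations with both collider bias and confounding as an open problem. Clarke (2005) and De Luca, Magnus and Peracchi (2018) examine when an added regressor worsens omitted variable bias. Pearl (2010) and Middleton et al.\ (2016) describe a separate danger: covariates that predict exposure amplify whatever bias remains.

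In this paper we evaluate the pretreatment criterion as a policy, by its bias averaged over studies. We allow any number of measured and unmeasured pretreatment variables, any causal diagram among them, and arbitrary interactions. The exposure and outcome mechanisms vary independently from study to study. We show that the worst-case cost of additional adjustment is determined by a single number, which compares the second moments of the two mechanisms and does not involve the covariates at all. The cost is zero when these moments are proportional, and is of fourth order in a small departure from proportionality. The \textsf{M} structure with known zeros is the opposite extreme, where the mismatch is infinite. The two positions in the debate are thus the two ends of one formula. As far as we know, no earlier result bounds the cost of the criterion uniformly over causal structures in this way.

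Our tools are classical. Theorems \ref{thm:main} and \ref{thm:convex} rest on Wielandt's inequality (Horn and Johnson, 2013); Bourin (2006) gives related matrix inequalities. Theorem \ref{thm:additive} extends an inequality of Buzano (1974). Theorem \ref{thm:many} combines Theorem \ref{thm:main} with the correlation rounding argument of Montanari (2008), Barak, Raghavendra and Steurer (2011) and Raghavendra and Tan (2012). Modeling causal mechanisms as independent random draws is also an existing idea, used for example by Janzing and Sch\"olkopf (2018) to detect confounding.

Section \ref{sec:notation} defines the measures of bias and of mismatch. Section \ref{sec:cov} gives the results on the covariance scale, and Section \ref{sec:rd} those on the risk difference scale. Section \ref{sec:discussion} discusses implications and limitations. All proofs are in the Appendix.

\section{Notation, definitions and terms}\label{sec:notation}

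Let $X$ be a binary exposure and $Y$ a binary outcome, with potential outcomes $Y(0)$ and $Y(1)$. Let $Z$ denote the measured covariates. Let $U$ collect the pretreatment variables, measured or not, and let it be rich enough that $X$, $Y(0)$ and $Z$ are mutually independent given $U$. The covariates may be components of $U$ or noisy children of it. We take $U$ and $Z$ to have finitely many values, each of positive probability. Their joint distribution is otherwise arbitrary, and none of our bounds depends on the number of values. The {\it exposure mechanism} and the {\it outcome mechanism} are the functions
$$e(U)=\P(X=1\mid U),\qquad m(U)=\P\{Y(0)=1\mid U\}.$$

Bias on the covariance scale is the covariance between $X$ and $Y(0)$ that an analysis leaves behind. It includes both confounding and collider bias. When $X$ has no effect, it is the whole of the reported covariance. By conditional independence it equals $Q(e,m)$, where $Q$ is a symmetric bilinear form on functions of $U$ that depends on the analysis:
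\begin{itemize}
\item for the {\it crude} analysis, $Q(f,g)=\cov(f,g)$;
\item for {\it stratification} on $Z$, $Q(f,g)=\E\{\cov(f,g\mid Z)\}$;
\item for {\it linear regression} on $Z$, $Q(f,g)$ is the covariance between the least squares residuals of $f$ and $g$;
\item for {\it restriction} to $S=1$, where $S$ is a binary covariate, $Q(f,g)=\P(S=1)\,\cov(f,g\mid S=1)$.
\end{itemize}
In each case $0\le Q(f,f)\le\var(f)$. We say that analysis 1 {\it refines} analysis 0 if $Q_1(f,f)\le Q_0(f,f)$ for all $f$, and we write $\bias_j=Q_j(e,m)$. Every analysis refines the crude one. Adding covariates to a stratification or a regression is also a refinement, because it can only reduce residual variance.

The distribution of $(U,Z)$ and the two analyses are held fixed, while $e$ and $m$ are random. The symbols $\E$, $\cov$ and $\var$ average over individuals within a study. The symbol $\EE$ averages over $e$ and $m$, and $\rms(b)=(\EE b^2)^{1/2}$. {\it Throughout, $e$ and $m$ are independent draws from two distributions.} These distributions may express an investigator's uncertainty. They may also describe a fixed table of studies that crosses a list of exposures with a list of outcomes, as in a table of negative control pairs; the row and column of a uniformly chosen cell are automatically independent. Independence of the draws does not mean absence of confounding, since $\cov(e,m)$ is typically nonzero.

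For a function $f$ of $U$, which we think of as a risk factor, put
$$K_X(f)=\EE\{\cov(e,f)^2\},\qquad K_Y(f)=\EE\{\cov(m,f)^2\}.$$
These are the mean square associations of $f$ with the exposure and with the outcome. We assume that neither is identically zero. The {\it mismatch} $\kappa$ is the smallest ratio $b/a$ for which $0<a\le b$ and
$$aK_X(f)\le K_Y(f)\le bK_X(f)\quad\text{for all }f,$$
with $\kappa=\infty$ if there are no such $a$ and $b$. Thus $\kappa$ is a cross-product ratio. It says how much more one risk factor can favor the outcome over the exposure than another does. It is unaffected if all effects on the outcome are scaled by a common constant. Our results are stated through Yule's transformation of this ratio,
$$\omega=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},$$
with $\omega=1$ when $\kappa=\infty$. The \textsf{M} structure has $\kappa=\infty$, because there $K_X(A)>0=K_Y(A)$.

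\section{Bias on the covariance scale due to additional adjustment}\label{sec:cov}

\subsection{Mean square bias in an arbitrary structure}

Additional adjustment removes an amount $\delta=\bias_0-\bias_1$ from the bias. It does harm only if the part removed was offsetting the part that remains. In the \textsf{M} structure the offset is perfect, with $\delta=-\bias_1$. The following theorem gives the exact limit on such offsetting.

\begin{theorem}[Mean square bias theorem]\label{thm:main}
Let analysis 1 refine analysis 0.
\begin{enumerate}
\item[(a)] Direction: if $\kappa<\infty$, then $\EE(\bias_1\cdot\delta)\ge-\omega^2\,\rms(\bias_1)\,\rms(\delta)$.
\item[(b)] Magnitude: if $\kappa<\infty$, then
$$\rms(\bias_1)\le\frac{\rms(\bias_0)}{\sqrt{1-\omega^4}}.$$
\item[(c)] Fix any distribution of $U$ and any two distributions for $e$ and $m$. The supremum of $\rms(\bias_1)/\rms(\bias_0)$, over linear regressions on all possible nested sets of binary covariates, equals $(1-\omega^4)^{-1/2}$. In particular it is infinite when $\kappa=\infty$.
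\item[(d)] For every finite $\kappa$, equality holds in (b) in a structure where analysis 0 is crude and analysis 1 stratifies on a single binary collider of two independent binary causes.
\end{enumerate}
\end{theorem}

Part (b) compares full adjustment with every smaller adjustment set at once. The smaller set may be chosen by someone who knows the complete causal diagram of the pretreatment variables, all of its parameters, and the distributions of $e$ and $m$. Full adjustment uses none of this knowledge, yet comes within the stated factor. The reverse comparison has no bound, since $\bias_1=0$ whenever analysis 1 stratifies on all the variables that enter $e$.

Table \ref{tab:factors} shows how slowly the factor grows. Moreover, part (a) gives
$$\rms(\bias_0)^2-\rms(\bias_1)^2\ge\rms(\delta)\{\rms(\delta)-2\omega^2\,\rms(\bias_1)\}.$$
Adjustment is therefore strictly better on average once the change it makes exceeds $2\omega^2$ times the bias that remains, both measured in root mean square.

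\begin{table}[h]
\centering
\caption{Worst-case inflation of bias due to additional adjustment}\label{tab:factors}
\begin{tabular}{lcccccc}
\hline
Mismatch $\kappa$ & 1 & 4 & 9 & 25 & 100 & 10{,}000\\
\hline
Root mean square (Theorem \ref{thm:main}) & 1 & 1.006 & 1.033 & 1.116 & 1.346 & 3.606\\
Any convex loss (Theorem \ref{thm:convex}) & 1 & 1.061 & 1.155 & 1.342 & 1.739 & 5.050\\
\hline
\end{tabular}
\end{table}

Theorem \ref{thm:main} has two immediate consequences.

\begin{corollary}[No-harm corollary]\label{cor:iff}
Refining an analysis never increases mean square bias, however the covariates are generated, if and only if $K_Y$ is a constant multiple of $K_X$. In that case $\EE(\bias_1\cdot\delta)\ge0$.
\end{corollary}

The last statement says that, on average, adjustment does not overshoot. The bias that remains tends to have the same sign as the bias already removed.

\begin{corollary}[Selection bias corollary]\label{cor:selection}
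Let $S$ be a binary covariate with $\P(S=1)=p\in(0,1)$, and let $\kappa<\infty$. Then
$$\rms[\cov\{X,Y(0)\mid S=1\}]\le\frac{\rms[\cov\{X,Y(0)\}]}{p\sqrt{1-\omega^4}},$$
and equality is possible for every $p$ and $\kappa$.
\end{corollary}

The independence of $e$ and $m$ can be weakened. Suppose that they are independent only given some context, such as a shared component or a field of study, and that the conditional mismatch is at most $\kappa$. Applying Theorem \ref{thm:main}(b) within each context and averaging the squares gives the same bound.

\subsection{Bias when the causal diagram is uncertain}

In an example discussed by Pearl (2009) and by Ding and Miratrix (2015), $X$ is smoking, $Y$ is lung disease and $C$ is seat-belt use. The collider reflects attitudes toward social norms ($A$) and toward health ($B$). An investigator may draw this as an \textsf{M} structure without being sure that $B$ has no effect on smoking, or $A$ none on disease. The next corollary turns that doubt into a bound on $\kappa$.

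\begin{corollary}[Uncertain diagram corollary]\label{cor:diagram}
Let $\phi_1,\dots,\phi_d$ be any functions of $U$, and suppose that, up to intercepts,
$$e=\sum_i(a_i+\varepsilon_i)\phi_i,\qquad m=\sum_i(b_i+\varepsilon'_i)\phi_i.$$
Here $a$ and $b$ are fixed vectors, and $\varepsilon$ and $\varepsilon'$ are independent with mean zero and positive definite covariance matrices $N$ and $s^2N$. Put $z_X^2=a^\top N^{-1}a$ and $z_Y^2=b^\top(s^2N)^{-1}b$. Then
$$\kappa\le(1+z_X^2)(1+z_Y^2).$$
\end{corollary}

The vectors $a$ and $b$ encode the diagram that the investigator believes, and may describe a perfect \textsf{M} structure. The numbers $z_X$ and $z_Y$ give their overall sizes in units of the investigator's uncertainty. If both equal 1, 2 or 3, then adjusting for everything raises root mean square bias by at most about 0.6, 12 or 35 percent, respectively. So drawing an \textsf{M} structure is not enough to make adjustment costly. The believed effects must also be large relative to the uncertainty about the missing arrows.

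A similar calculation applies when nothing is believed about the signs of the effects. Suppose that the coefficients of each mechanism are uncorrelated with mean zero, and that those of $\phi_i$ have variances $u_i>0$ in $e$ and $u_i'>0$ in $m$. This includes sparse random diagrams, in which each arrow is present only with a small probability. Comparing $K_X$ and $K_Y$ term by term gives $\kappa\le\max_i(u_i'/u_i)/\min_i(u_i'/u_i)$, whatever the dependence among the $\phi_i$.

\subsection{An extension to losses other than squared error}

Call a mechanism {\it elliptical} if its centered version, such as $e-\E e$, is a linear image of a spherically symmetric random vector. An example is a mechanism whose coefficients are uniform on an ellipsoid centered at zero. For such mechanisms the comparison holds under every convex loss.

\begin{theorem}[Convex loss theorem]\label{thm:convex}
Let $e$ and $m$ be elliptical with $\kappa<\infty$, and let analysis 1 refine analysis 0. For every convex function $\ell$ on the real line,
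$$\EE\,\ell\bigl(\sqrt{1-\omega^2}\cdot\bias_1\bigr)\le\EE\,\ell(\bias_0).$$
For each such pair of distributions, $\sqrt{1-\omega^2}$ cannot be replaced by a larger constant, even if only linear regressions on nested sets of binary covariates are considered.
\end{theorem}

In particular, the mean absolute bias, every $L^r$ norm of the bias with $r\ge1$, and the largest possible bias all increase by a factor of at most $(1-\omega^2)^{-1/2}$.

\subsection{Bias when the mismatch is infinite}

When $\kappa=\infty$, Theorem \ref{thm:main}(c) rules out a multiplicative guarantee, but an additive one survives. Write $\|b\|_r=(\EE|b|^r)^{1/r}$, and let $e'$ and $m'$ be independent copies of $e$ and $m$. Put
$$R_X=\|Q_0(e,e')\|_r,\qquad R_Y=\|Q_0(m,m')\|_r.$$
These measure the spurious association that analysis 0 would find between two exposures, and between two outcomes.

\begin{theorem}[Additive bound theorem]\label{thm:additive}
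Let analysis 1 refine analysis 0. For any distributions of $e$ and $m$ and every even integer $r\ge2$,
$$\|\bias_1\|_r\le\tfrac12\left(\|\bias_0\|_r+\sqrt{R_XR_Y}\right).$$
Equality is possible for every value of $\|\bias_0\|_r/\sqrt{R_XR_Y}$ in $[0,1]$.
\end{theorem}

Thus the harm is at most half the amount by which the spurious association among exposures and among outcomes exceeds that between exposures and outcomes. If $e$ and $m$ have the same distribution, this excess is zero, and adjustment weakly lowers every even moment of the bias.

Advocates of the pretreatment criterion also expect the bias to become small when the covariates are numerous and varied. This too can hold when the mismatch is infinite. Let $C_1,C_2,\dots$ be binary covariates that are independent given $U$, with $\P(C_j=1\mid U)=c_j(U)$. Let the mechanisms $c_j$ be independent draws from a third distribution, independent of $(e,m)$, and put $K_C(f)=\EE\{\cov(c_1,f)^2\}$. In the next theorem $\EE$ also averages over the $c_j$.

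\begin{theorem}[Many covariates theorem]\label{thm:many}
Suppose that $K_X\le\gamma_XK_C$ and $K_Y\le\gamma_YK_C$. For every $k\ge0$, the bias after stratification on $C_1,\dots,C_k$ satisfies
$$\rms(\bias)\le\frac14\sqrt{\frac{\gamma_X\gamma_Y}{k+1}}.$$
For no $k$ can the constant $1/4$ be replaced by one smaller than $\exp(-1/2)/4$.
\end{theorem}

None of these covariates is a cause of $X$ or $Y$, and each may be a collider of all the unmeasured variables. A rule that keeps only causes of the exposure or the outcome would discard them all. The rate $k^{-1/2}$ is familiar from correlation rounding and from work on covariance loss (Jain, Sah and Sawhney, 2022; Boedihardjo, Strohmer and Vershynin, 2023). Correlation rounding yields a good stopping point somewhere among the first $k$ covariates. Theorem \ref{thm:main} shows that one can simply use all $k$.

\subsection{An extension to post-treatment colliders}

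A post-treatment collider depends on the exposure, so the theorems above do not apply to it. A weaker conclusion holds when one adjustment is used for all pairs among many variables.

\begin{theorem}[All-pairs theorem]\label{thm:pairs}
Let $V_1,\dots,V_n$, with $n\ge2$, have unit variance, and let $Z$ be any variable, possibly influenced by all of them. With $\rms$ taken over all pairs $i\ne j$,
$$\rms[\E\{\cov(V_i,V_j\mid Z)\}]\le\rms\{\cov(V_i,V_j)\}+\frac1{2\sqrt{n-1}}.$$
Equality is possible for every even $n$.
\end{theorem}

When no $V_i$ affects another, both root mean squares measure bias. A single confounder can bias all pairs heavily. In contrast, no set of colliders, however large, can add much bias to more than a small fraction of the pairs among many independent variables.

\section{Bias on the risk difference scale}\label{sec:rd}

\subsection{Bias due to linear regression adjustment}

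Now consider the coefficient of $X$ in the linear regression of $Y$ on $X$ and indicators of the strata of $Z$. This is a variance-weighted average of the stratum-specific risk differences (Angrist, 1998). Write $e_Z=\P(X=1\mid Z)$ and $v=\E\{\var(X\mid Z)\}=\E\{(1-e_Z)X\}$. Since $Y=Y(0)+X\{Y(1)-Y(0)\}$, the coefficient is
$$\frac{\E\{(X-e_Z)Y\}}{v}=\frac{\E[(1-e_Z)X\{Y(1)-Y(0)\}]}{\E\{(1-e_Z)X\}}+\frac{\E\{\cov(e,m\mid Z)\}}{v}.$$
The first term is a nonnegatively weighted average of causal effects. The second term is the bias. For analysis $j$ we write it as $\rdbias_j=\bias_j/v_j$.

\begin{theorem}[Linear regression bias theorem]\label{thm:rd}
Let analyses 0 and 1 stratify on nested sets of covariates. Suppose that $v_0$ is bounded away from zero and that $v_0/v_1\le\Lambda$ with probability one. Compute $\kappa$ with $e/v_0$ in place of $e$, and suppose that it is finite. Then
$$\rms(\rdbias_1)\le\frac{\Lambda}{\sqrt{1-\omega^4}}\,\rms(\rdbias_0).$$
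The constant is best possible for every $\Lambda>1$ and every finite $\kappa$.
\end{theorem}

If $v_0$ is the same in all studies, the mismatch here is the one used before. The ratio $v_0/v_1$ equals $1/(1-R^2)$, where $R^2$ is the share of the remaining exposure variance that the added covariates explain. It is the amplification factor of Pearl (2010), and it can be estimated from the data.

The theorem separates the two standard objections to the pretreatment criterion and shows that their worst cases multiply. For example, if $\kappa=9$ and $R^2=0.2$, amplification can cost 25 percent, while all colliders together can cost a further 3.3 percent.

\subsection{Bias due to standardization}

Standardization, and equivalently inverse probability weighting, averages the stratum-specific risk differences with weights $\P(Z=z)$. One might expect it to behave like regression whenever exposure probabilities stay away from 0 and 1. It does not.

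\begin{theorem}[Standardization theorem]\label{thm:standard}
There are settings in which $X$ has no effect, $e$ and $m$ have the same distribution, both lie in $[1/12,7/12]$, and the following two statements hold.
\begin{enumerate}
\item[(a)] The root mean square bias of the regression coefficient is at most $32/31$ times that of the crude risk difference.
\item[(b)] The corresponding ratio for the standardized risk difference exceeds any prescribed number.
\end{enumerate}
\end{theorem}

Standardization divides each stratum's covariance by $e_Z(1-e_Z)$. These divisors depend on the exposure mechanism, and they can line up with stratum-specific biases that would otherwise cancel. The example contains no collider among the covariates. The choice of estimator can therefore matter more than the choice of covariates.

\section{Discussion}\label{sec:discussion}

We have found the exact worst-case cost, averaged over studies, of adjusting for additional pretreatment covariates on the covariance and linear regression scales. The cost does not grow with the number of colliders or with their strength. Apart from an observable amplification factor, it depends only on how differently the exposure and the outcome are expected to depend on the pretreatment variables. The pretreatment criterion is close to the best fixed choice of covariates when that difference is moderate. It can be arbitrarily worse when some variables are known to be associated with only one of the two.

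These are average-case results, and they give no multiplicative guarantee for an individual study. For instance, let $U$ consist of $n$ independent fair bits, let $e$ and $m$ each be a uniformly chosen bit, and let $Z$ be the sum of the bits. Adjustment lowers the mean square bias from $1/(16n)$ to $(1-1/n)/(16n)$. Yet it changes the bias from 0 to $-1/(4n)$ in a fraction $1-1/n$ of the studies. In addition, $\kappa$ describes beliefs or a collection of studies, so it cannot be estimated from one study and is best treated as a sensitivity parameter.

Several questions remain. We have not treated odds ratios, sampling variance, or rules that choose covariates after looking at the data. In view of Theorem \ref{thm:standard}, it would be useful to know which other estimands share the protection enjoyed by the regression coefficient.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
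\item Angrist, J. D. (1998). Estimating the labor market impact of voluntary military service using Social Security data on military applicants. {\it Econometrica} 66, 249--288.
\item Barak, B., Raghavendra, P. and Steurer, D. (2011). Rounding semidefinite programming hierarchies via global correlation. arXiv:1104.4680.
\item Bhatia, R. (1997). {\it Matrix Analysis}. Springer.
\item Boedihardjo, M., Strohmer, T. and Vershynin, R. (2023). Covariance loss, Szemer\'edi regularity, and differential privacy. arXiv:2301.02705.
\item Bourin, J.-C. (2006). Matrix versions of some classical inequalities. {\it Linear Algebra and its Applications} 416, 890--907.
\item Buzano, M. L. (1974). Generalizzazione della diseguaglianza di Cauchy--Schwarz. {\it Rendiconti del Seminario Matematico, Universit\`a e Politecnico di Torino} 31, 405--409.
\item Clarke, K. A. (2005). The phantom menace: omitted variable bias in econometric research. {\it Conflict Management and Peace Science} 22, 341--352.
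\item De Luca, G., Magnus, J. R. and Peracchi, F. (2018). Balanced variable addition in linear models. {\it Journal of Economic Surveys} 32, 1183--1200.
\item Ding, P. and Miratrix, L. W. (2015). To adjust or not to adjust? Sensitivity analysis of M-bias and butterfly-bias. {\it Journal of Causal Inference} 3, 41--57.
\item Gelman, A. (2011). Causality and statistical learning. {\it American Journal of Sociology} 117, 955--966.
\item Greenland, S. (2003). Quantifying biases in causal models: classical confounding vs collider-stratification bias. {\it Epidemiology} 14, 300--306.
\item Horn, R. A. and Johnson, C. R. (2013). {\it Matrix Analysis}, 2nd edition. Cambridge University Press.
\item Jain, V., Sah, A. and Sawhney, M. (2022). Optimal minimization of the covariance loss. arXiv:2205.01773.
\item Janzing, D. and Sch\"olkopf, B. (2018). Detecting confounding in multivariate linear models via spectral analysis. {\it Journal of Causal Inference} 6(1).
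\item Liu, W., Brookhart, M. A., Schneeweiss, S., Mi, X. and Setoguchi, S. (2012). Implications of M bias in epidemiologic studies: a simulation study. {\it American Journal of Epidemiology} 176, 938--948.
\item Middleton, J. A., Scott, M. A., Diakow, R. and Hill, J. L. (2016). Bias amplification and bias unmasking. {\it Political Analysis} 24, 307--323.
\item Montanari, A. (2008). Estimating random variables from random sparse observations. {\it European Transactions on Telecommunications} 19, 385--403.
\item Nguyen, T. Q., Dafoe, A. and Ogburn, E. L. (2019). The magnitude and direction of collider bias for binary variables. {\it Epidemiologic Methods} 8(1). arXiv:1609.00606.
\item Pearl, J. (2009). Myth, confusion, and science in causal analysis. Technical Report R-348, UCLA.
\item Pearl, J. (2010). On a class of bias-amplifying variables that endanger effect estimates. {\it Proceedings of UAI}. arXiv:1203.3503.
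\item Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. {\it Proceedings of SODA}.
\item Rosenbaum, P. R. (2002). {\it Observational Studies}, 2nd edition. Springer.
\item Rubin, D. B. (2009). Should observational studies be designed to allow lack of balance in covariate distributions across treatment groups? {\it Statistics in Medicine} 28, 1420--1423.
\item Shrier, I. (2008). Letter to the editor. {\it Statistics in Medicine} 27, 2740--2741.
\item VanderWeele, T. J. and Shpitser, I. (2011). A new criterion for confounder selection. {\it Biometrics} 67, 1406--1413.
\end{list}

\section*{Appendix}

Five lemmas come first, followed by the proofs of the theorems and corollaries.

Let $\HH$ be the space of functions of $U$ modulo constants, with inner product $\langle f,g\rangle=\cov(f,g)$. We identify a symmetric form $Q$ with the operator satisfying $Q(f,g)=\langle f,Qg\rangle$, and write $\preceq$ for the positive semidefinite order. Refinement then means $0\preceq Q_1\preceq Q_0$.

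For a square matrix $M$, let $s_1(M)\ge s_2(M)\ge\cdots$ be its singular values, and let $\|M\|_{(k)}=\sum_{i\le k}s_i(M)$, which is a norm. Real eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. We use three standard facts (Bhatia, 1997, Chapters II--IV).
\begin{enumerate}
\item[(F1)] If $H\preceq G$ are symmetric, then $\lambda_i(H)\le\lambda_i(G)$ for all $i$ (Weyl).
\item[(F2)] The sum of the $k$ largest moduli of eigenvalues of $M$ is at most $\|M\|_{(k)}$ (Weyl).
\item[(F3)] The maximum of $\mathrm{tr}(W^\top OMO')$ over orthogonal $O$ and $O'$ is $\sum_is_i(W)s_i(M)$ (von Neumann).
\end{enumerate}

\begin{lemma}[Wielandt's inequality]\label{lm:wielandt}
Let the weights $w_l$ lie in $[a,aL]$, where $a>0$. Put $\langle u,v\rangle_w=\sum_lw_lu_lv_l$ and $\theta=(L-1)/(L+1)$. If $\sum_lu_lv_l\ge0$, then
$$\langle u,v\rangle_w\ge-\theta|u|_w|v|_w\qquad\text{and}\qquad|u+v|_w^2\ge(1-\theta^2)|u|_w^2.$$
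\end{lemma}

\begin{proof}
Take $a=1$ and $c=2L/(L+1)$. As $w$ runs from 1 to $L$, the quantity $1-c/w$ runs from $-\theta$ to $\theta$. Hence $|w_l-c|\le\theta w_l$, and
$$\langle u,v\rangle_w\ge\sum_l(w_l-c)u_lv_l\ge-\theta\sum_lw_l|u_l||v_l|\ge-\theta|u|_w|v|_w.$$
It follows that $|u+v|_w^2\ge(1-\theta^2)|u|_w^2+(|v|_w-\theta|u|_w)^2$.
\end{proof}

\begin{lemma}\label{lm:coords}
There is a basis $(f_i)$ of $\HH$ in which the coordinates $e_i=\langle e,f_i\rangle$ and $m_i=\langle m,f_i\rangle$ satisfy
$$\EE e_ie_j=\alpha_i1\{i=j\},\qquad\EE m_im_j=\beta_i1\{i=j\}.$$
If $H$ and $G$ are symmetric forms with matrices $(H_{ij})$ and $(G_{ij})$ in these coordinates, then
\begin{equation}\label{eq:moment}
\EE\{H(e,m)G(e,m)\}=\sum_{i,j}\alpha_i\beta_jH_{ij}G_{ij}.
\end{equation}
If $\kappa<\infty$, then after deleting coordinates that vanish almost surely for both $e$ and $m$, we may take $\beta_i=1/\alpha_i$ for all $i$. In that case $\max_{i,j}\alpha_i/\alpha_j=\sqrt\kappa$.
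\end{lemma}

\begin{proof}
On a complement of its null space, the quadratic form $K_X+K_Y$ is positive definite. Choose a basis of that complement which is orthonormal for $K_X+K_Y$ and diagonalizes $K_X$, and append a basis of the null space. Both $K_X$ and $K_Y$ are then diagonal.

The map $u\mapsto(\langle u,f_i\rangle)_i$ is a linear isomorphism, so $H(e,m)=\sum_{i,j}H_{ij}e_im_j$, and likewise for $G$. Independence of $e$ and $m$ gives \eqref{eq:moment}.

If $\kappa<\infty$, then $\alpha_i=0$ exactly when $\beta_i=0$, and such coordinates vanish almost surely. Rescale each remaining $f_i$ so that $\alpha_i\beta_i=1$. Then $\kappa=\max_i(\beta_i/\alpha_i)/\min_i(\beta_i/\alpha_i)=(\max_i\alpha_i/\min_i\alpha_i)^2$.
\end{proof}

Deleting coordinates replaces matrices by principal submatrices, which preserves the order $\preceq$.

\begin{lemma}\label{lm:realize}
Let $Q_0$ and $Q_1$ be positive definite operators on $\HH$ with $Q_1\preceq Q_0\preceq I$. Then they are the forms of linear regression on two nested sets of binary covariates.
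\end{lemma}

\begin{proof}
Take covariates $C_l$ that are independent given $U$, with $\P(C_l=1\mid U)=1/2+t_l\phi_l(U)$. Here $\phi_l$ has mean 0 and variance 1, and $t_l$ is small enough that this probability lies in $(0,1)$. The errors $C_l-1/2-t_l\phi_l$ have variances $1/4-t_l^2$. They are uncorrelated with each other and with every function of $U$.

Define $(Tf)_l=t_l\langle\phi_l,f\rangle$ and $N=\mathrm{diag}(1/4-t_l^2)$. The regression form is
$$I-T^*(TT^*+N)^{-1}T=(I+J)^{-1},\qquad J=T^*N^{-1}T=\sum_l\frac{t_l^2}{1/4-t_l^2}\,\phi_l\otimes\phi_l.$$
Any positive multiple of $\phi\otimes\phi$ is obtained by repeating $\phi$ sufficiently often with a suitable small $t$. By the spectral theorem, every $J\succeq0$ is therefore obtained. Choose the first set of covariates with $J=Q_0^{-1}-I$, and add a second set contributing $Q_1^{-1}-Q_0^{-1}\succeq0$.
\end{proof}

It follows that any pair of forms $0\preceq Q_1\preceq Q_0$ can be approximated by nested regressions, up to a common positive factor. Indeed, Lemma \ref{lm:realize} applies to $s(Q_j+\epsilon I)$ for any $\epsilon>0$ and all small $s>0$.

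\begin{lemma}\label{lm:order}
Let $x$ and $x'$ be independent, bounded, spherically symmetric vectors in $\mathbb R^d$. If $\|M_1\|_{(k)}\le\|M_0\|_{(k)}$ for all $k$, then $\EE\,\ell(x^\top M_1x')\le\EE\,\ell(x^\top M_0x')$ for every convex $\ell$.
\end{lemma}

\begin{proof}
For any $W$, (F3) and summation by parts give
$$\mathrm{tr}(W^\top M_1)\le\sum_is_i(W)s_i(M_1)\le\sum_is_i(W)s_i(M_0)=\max_{O,O'}\mathrm{tr}(W^\top OM_0O').$$
By the separating hyperplane theorem, $M_1$ lies in the convex hull of the compact set of matrices $OM_0O'$. The function $M\mapsto\EE\,\ell(x^\top Mx')$ is convex, and it is constant on that set.
\end{proof}

\begin{lemma}\label{lm:example}
Let $A$ and $B$ be independent, identically distributed, nonconstant binary variables. Put $U=(A,B)$ and $C=\max(A,B)$. Let $h$ and $g$ be $A-B$ and $C$, standardized to have mean 0 and variance 1. Then $\cov(h,g)=0$. For both stratification on $C$ and restriction to $C=1$,
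$$Q(h,h)=1,\qquad Q(h,g)=Q(g,g)=0.$$
\end{lemma}

\begin{proof}
By symmetry $\E(h\mid C)=0$. In addition, $g$ is a function of $C$, and $h=0$ when $C=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
(a) and (b). Use the normalized coordinates of Lemma \ref{lm:coords}. Let $H$ and $G$ be the matrices of $Q_1$ and $Q_0-Q_1$, so that $\bias_1=H(e,m)$ and $\delta=G(e,m)$. Both matrices are symmetric, so \eqref{eq:moment} becomes
$$\EE(\bias_1\cdot\delta)=\sum_{i,j}w_{ij}H_{ij}G_{ij},\qquad w_{ij}=\frac12\left(\frac{\alpha_i}{\alpha_j}+\frac{\alpha_j}{\alpha_i}\right).$$
In the same way, $\rms(\bias_1)=|H|_w$, $\rms(\delta)=|G|_w$ and $\rms(\bias_0)=|H+G|_w$.

The weights lie in $[1,L]$, where $L=(\kappa^{1/2}+\kappa^{-1/2})/2$, and
$$\frac{L-1}{L+1}=\frac{(\sqrt\kappa-1)^2}{(\sqrt\kappa+1)^2}=\omega^2.$$
Since $H$ and $G$ are positive semidefinite, $\sum_{i,j}H_{ij}G_{ij}=\mathrm{tr}(HG)\ge0$. The two conclusions of Lemma \ref{lm:wielandt} are now (a) and (b).

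(c). For $\kappa=1$, take both analyses to be crude. For $\kappa>1$, use the basis of Lemma \ref{lm:coords} and choose two indices, labeled 1 and 2, such that
$$\alpha_1\beta_2>0,\qquad\frac{\alpha_2\beta_1}{\alpha_1\beta_2}=\frac1\kappa.$$
For finite $\kappa$, take the indices at which $\beta_i/\alpha_i$ is smallest and largest. For $\kappa=\infty$, some index has exactly one of $\alpha_i$ and $\beta_i$ equal to zero, and a suitable partner exists because neither $K_X$ nor $K_Y$ vanishes.

For $t>0$, define the positive semidefinite forms
$$H(e,m)=(e_1+te_2)(m_1+tm_2),\qquad G(e,m)=(e_1-te_2)(m_1-tm_2).$$
Both have mean square $M=(\alpha_1+t^2\alpha_2)(\beta_1+t^2\beta_2)>0$. The mean of their product is $(\alpha_1-t^2\alpha_2)(\beta_1-t^2\beta_2)=-\rho M$, where
$$\rho=\frac{1-p}{1+p}\cdot\frac{1-q}{1+q},\qquad p=\frac{t^2\alpha_2}{\alpha_1},\qquad q=\frac{\beta_1}{t^2\beta_2},\qquad pq=\frac1\kappa.$$
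With $Q_1=H$ and $Q_0=H+rG$, where $0\le r<1$, we get
$$\frac{\rms(\bias_1)^2}{\rms(\bias_0)^2}=\frac1{1-2r\rho+r^2}.$$
If $\kappa<\infty$, choose $t$ so that $p=q=\kappa^{-1/2}$. Then $\rho=\omega^2$, and $r=\rho$ gives the ratio $1/(1-\omega^4)$. If $\kappa=\infty$, one of $p$ and $q$ is zero, and the other can be made arbitrarily small by the choice of $t$. So $\rho$ and $r$ can both approach 1, and the ratio is unbounded.

The ratio is continuous in $(Q_0,Q_1)$ at these pairs and is unchanged by a common rescaling. The remark after Lemma \ref{lm:realize}, together with (b), completes the proof of (c).

(d). In the structure of Lemma \ref{lm:example}, take independent pairs of fair signs $(\sigma_1,\sigma_2)$ and $(\tau_1,\tau_2)$ with $\EE\sigma_1\sigma_2=\omega$ and $\EE\tau_1\tau_2=-\omega$. For $t>0$ small enough to give probabilities, put
\begin{equation}\label{eq:extremal}
e=\tfrac12+t(\sigma_1h+\omega\sigma_2g),\qquad m=\tfrac12+t(\tau_1h+\omega\tau_2g).
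\end{equation}
With $u=\cov(h,f)$ and $u'=\omega\,\cov(g,f)$, we have
$$K_X(f)=t^2(u^2+u'^2+2\omega uu'),\qquad K_Y(f)=t^2(u^2+u'^2-2\omega uu').$$
The ratio $K_Y/K_X$ ranges from $(1-\omega)/(1+\omega)=\kappa^{-1/2}$ to $\kappa^{1/2}$, so the mismatch is $\kappa$. By Lemma \ref{lm:example},
$$\bias_1=t^2\sigma_1\tau_1,\qquad\bias_0=t^2(\sigma_1\tau_1+\omega^2\sigma_2\tau_2).$$
Their mean squares are $t^4$ and $t^4(1+\omega^4-2\omega^4)=t^4(1-\omega^4)$.
\end{proof}

\begin{proof}[\bf Proof of Corollaries \ref{cor:iff} and \ref{cor:selection}]
The forms $K_X$ and $K_Y$ are proportional exactly when $\omega=0$, so Corollary \ref{cor:iff} follows from parts (a)--(c). Corollary \ref{cor:selection} is part (b) for restriction against the crude analysis. Equality holds in \eqref{eq:extremal} with $S=C$, and $\P(C=1)$ can be any number in $(0,1)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:diagram}]
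Put $q_i=\cov(\phi_i,f)$. Then $K_X(f)=(a^\top q)^2+q^\top Nq$ and $K_Y(f)=(b^\top q)^2+s^2q^\top Nq$. By the Cauchy--Schwarz inequality, $(a^\top q)^2\le z_X^2\,q^\top Nq$ and $(b^\top q)^2\le z_Y^2s^2\,q^\top Nq$. Therefore
$$\frac{s^2}{1+z_X^2}K_X\le K_Y\le s^2(1+z_Y^2)K_X.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:convex}]
Use the normalized coordinates of Lemma \ref{lm:coords}, and put $D=\mathrm{diag}(\sqrt{\alpha_i})$. Define $x=D^{-1}(e_i)_i$ and $x'=D(m_i)_i$. Each has identity second moment matrix and is a linear image of a spherically symmetric vector. The linear map must then be a multiple of a matrix with orthonormal rows, so $x$ and $x'$ are themselves spherically symmetric. They are also bounded and independent. If $H_j$ is the matrix of $Q_j$, then
$$\bias_j=x^\top DH_jD^{-1}x'.$$
Put $c=(1-\omega^2)^{-1/2}$. By Lemma \ref{lm:order}, it suffices to show that $\|DH_1D^{-1}\|_{(k)}\le c\|DH_0D^{-1}\|_{(k)}$ for all $k$.

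First let $\Pi$ be an orthogonal projection of rank $r$. Write any vector as $D(u+v)$, with $u$ in the range of $\Pi$ and $v$ in its kernel. Then $D\Pi D^{-1}$ maps this vector to $Du$. Lemma \ref{lm:wielandt}, with weights $\alpha_i$ and $L=\sqrt\kappa$, gives $|Du|\le c|D(u+v)|$. So $D\Pi D^{-1}$ has rank $r$ and operator norm at most $c$, and hence $\|D\Pi D^{-1}\|_{(k)}\le c\min(k,r)$.

Next write $H_1=\sum_r(\lambda_r-\lambda_{r+1})\Pi_r$. Here the $\lambda_r$ are the eigenvalues of $H_1$, followed by a zero, and $\Pi_r$ projects onto the first $r$ eigenvectors. The triangle inequality, (F1) and (F2) give, in turn,
$$\|DH_1D^{-1}\|_{(k)}\le c\sum_{r\le k}\lambda_r(H_1)\le c\sum_{r\le k}\lambda_r(H_0)\le c\|DH_0D^{-1}\|_{(k)}.$$
The last step uses the fact that $DH_0D^{-1}$ has the same eigenvalues as $H_0$. This proves the inequality.

For sharpness, the case $\kappa=1$ follows by taking both analyses crude and $\ell(t)=t^2$. Otherwise choose indices with $\alpha_1/\alpha_2=\sqrt\kappa$. Let $H_0$ be the projection onto these two coordinates, and let $H_1\preceq H_0$ be the projection onto $(1,1)/\sqrt2$ within them. Then $DH_0D^{-1}=H_0$ has operator norm 1, while $DH_1D^{-1}$ has operator norm
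$$\frac{\alpha_1+\alpha_2}{2\sqrt{\alpha_1\alpha_2}}=\frac{\sqrt\kappa+1}{2\kappa^{1/4}}=c.$$
By spherical symmetry, the essential supremum of $|x^\top Mx'|$ is a fixed positive multiple of the operator norm of $M$. By Lemma \ref{lm:realize}, there are therefore nested regressions for which the ratio of the essential suprema of $|\bias_1|$ and $|\bias_0|$ is arbitrarily close to $c$. Let $T$ be the second of these suprema. The convex loss $\ell(t)=\max(|t|-T,0)$ then rules out any constant larger than $1/c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:additive}]
Put $T=Q_0^{1/2}$. Since $-Q_0\preceq2Q_1-Q_0\preceq Q_0$, we can write $2Q_1-Q_0=TVT$, where $V$ has operator norm at most 1. Thus
$$2\,\bias_1=\bias_0+\langle Te,VTm\rangle.$$
Let $\mu=\EE(Te)^{\otimes r}$ and $\nu=\EE(Tm)^{\otimes r}$. By independence,
$$|\mu|^2=\EE\,Q_0(e,e')^r=R_X^r,\qquad|\nu|^2=\EE\,Q_0(m,m')^r=R_Y^r,$$
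and
$$\EE\langle Te,VTm\rangle^r=\langle\mu,V^{\otimes r}\nu\rangle\le|\mu||\nu|=(R_XR_Y)^{r/2}.$$
As $r$ is even, Minkowski's inequality gives the bound.

For equality, compare the crude analysis with stratification on $C$ in Lemma \ref{lm:example}. Take the fixed mechanisms $e=1/2+sh+tg$ and $m=1/2+sh-tg$, where $0\le t\le s$ and $s>0$ is small. Then $\bias_1=s^2$, $\bias_0=s^2-t^2$ and $R_X=R_Y=s^2+t^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:many}]
Let $Z_k=(C_1,\dots,C_k)$, and let $Q_k$ be the form of stratification on $Z_k$. This form depends only on $c_1,\dots,c_k$. Let $c$ and $c'$ be two further independent draws of the covariate mechanism, and put
$$s_k=\EE\,Q_k(c,c')^2,\qquad t_k=\EE\,Q_k(c,c).$$
Given everything except $m$, the mean of $Q_k(e,m)^2$ is $K_Y(Q_ke)\le\gamma_YK_C(Q_ke)$. So replacing $m$ by $c'$ costs a factor of at most $\gamma_Y$. Replacing $e$ by $c$ in the same way gives
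$$\EE\,Q_k(e,m)^2\le\gamma_X\gamma_Ys_k.$$
Theorem \ref{thm:main}(b), applied to $c$ and $c'$ conditionally on the $c_j$, has $\kappa=1$. It shows that $s_k$ is nonincreasing in $k$.

Because $C_{k+1}$ is binary, and with the convention $0/0=0$,
$$Q_k(c,c)-Q_{k+1}(c,c)=\E\left\{\frac{\cov(c,C_{k+1}\mid Z_k)^2}{\var(C_{k+1}\mid Z_k)}\right\}\ge4\,\E\{\cov(c,c_{k+1}\mid Z_k)^2\}\ge4\,Q_k(c,c_{k+1})^2.$$
Hence $t_k-t_{k+1}\ge4s_k$. Summing, we obtain $4(k+1)s_k\le4\sum_{j\le k}s_j\le t_0\le1/4$, which proves the bound.

For the last assertion, let $U$ consist of $n=k+1$ independent fair bits, and let every mechanism be a uniformly chosen bit. Then $\gamma_X=\gamma_Y=1$. The bias is $1/4$ if $e$ and $m$ are the same bit and that bit is unmeasured, and it is 0 otherwise. Its mean square is
$$\frac{(1-1/n)^{n-1}}{16n}\ge\frac{\exp(-1)}{16(k+1)}.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:pairs}]
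Let $\Sigma=\cov(V)$ and $\Gamma=\E\{\cov(V\mid Z)\}$, so that $0\preceq\Gamma\preceq\Sigma$. By (F1), $0\le\lambda_i(\Gamma)\le\lambda_i(\Sigma)$, and therefore
$$|\lambda_i(\Gamma)-\tfrac12|\le\tfrac12+|\lambda_i(\Sigma)-1|.$$
In the Frobenius norm this gives $\|\Gamma-I/2\|\le\sqrt n/2+\|\Sigma-I\|$. The left side is at least the norm of the off-diagonal part of $\Gamma$, and $\Sigma-I$ is the off-diagonal part of $\Sigma$. Dividing by $\sqrt{n(n-1)}$ proves the bound.

For equality, take independent fair signs $V_i$ and $Z=(V_1+V_2,V_3+V_4,\dots)$. Then $\Sigma=I$, and $\Gamma$ has exactly $n$ nonzero off-diagonal entries, each equal to $-1/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rd}]
The random function $\tilde e=e/v_0$ is bounded and depends only on $e$, so it is independent of $m$. We have
$$\rdbias_0=Q_0(\tilde e,m),\qquad|\rdbias_1|=\frac{v_0}{v_1}|Q_1(\tilde e,m)|\le\Lambda|Q_1(\tilde e,m)|.$$
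The proof of Theorem \ref{thm:main}(b) uses only independence and second moments. Applying it to $\tilde e$ and $m$ gives the bound.

For sharpness, enlarge $U$ in \eqref{eq:extremal} by $n$ independent fair signs $\xi_1,\dots,\xi_n$. Add $a\xi_J$ to $e$ and $a\xi_{J'}$ to $m$, where $J$ and $J'$ are uniform on $\{1,\dots,n\}$ and independent of each other and of the $\sigma_i$ and $\tau_i$. This adds the same form, in new coordinates, to $K_X$ and to $K_Y$. Their ratio still ranges from $\kappa^{-1/2}$ to $\kappa^{1/2}$, so the mismatch is unchanged.

Let analysis 0 be crude, and let analysis 1 stratify on $(C,\xi_1,\dots,\xi_n)$. Then $v_0=1/4$ and $v_1=1/4-a^2-t^2\omega^2$. Choose $a>0$ so that $v_0/v_1=\Lambda$. For small $t$ this is possible and keeps $e$ and $m$ in $(0,1)$, because $a\le\frac12\sqrt{1-1/\Lambda}$. Now
$$\EE\,\bias_1^2=t^4,\qquad\EE\,\bias_0^2=t^4(1-\omega^4)+a^4/n.$$
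As $n\to\infty$, the ratio $\rms(\rdbias_1)/\rms(\rdbias_0)$ tends to $\Lambda(1-\omega^4)^{-1/2}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:standard}]
Let $U=(W,\xi_1,\dots,\xi_n)$ consist of independent fair signs, and let $Z=(\xi_1,\dots,\xi_n)$. For $0<\epsilon\le1/12$, put
$$e=\tfrac13+\tfrac1{12}\xi_J+W\left(\tfrac1{12}\xi_J+\epsilon\sigma\right),$$
where $J$ is uniform on $\{1,\dots,n\}$ and $\sigma$ is an independent fair sign. Define $m$ in the same way from an independent pair $(J',\sigma')$, and let $Y=Y(0)$.

Here $\kappa=1$, $v_0=2/9$ and $v_1=2/9-1/144=31/144$. So $v_0/v_1=32/31$, and Theorem \ref{thm:rd} gives (a).

The crude covariance is $1\{J=J'\}/72+\epsilon^2\sigma\sigma'$. The crude risk difference therefore has mean square
$$\left(\frac92\right)^2\left(\frac1{72^2n}+\epsilon^4\right).$$
The standardized risk difference is $\E\{w\cdot\cov(e,m\mid Z)\}$, where
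$$w=\frac1{e_Z(1-e_Z)},\qquad\cov(e,m\mid Z)=\left(\tfrac1{12}\xi_J+\epsilon\sigma\right)\left(\tfrac1{12}\xi_{J'}+\epsilon\sigma'\right).$$
The weight $w$ equals $144/35$ when $\xi_J=1$ and $16/3$ when $\xi_J=-1$, so $\E(\xi_Jw)=-64/105$. When $J\ne J'$, the standardized risk difference is thus
$$\epsilon\sigma'\left(-\tfrac{16}{315}+\epsilon\sigma\,\E w\right).$$
Its mean square is at least $(1-1/n)(16/315)^2\epsilon^2$. Letting $n\to\infty$ and then $\epsilon\to0$ proves (b).
\end{proof}

\end{document}
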